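\documentclass[11pt]{article}
\usepackage{amssymb,amscd,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}

\title{The $K$-theory of equivariant central sequence algebras\\
of simple nuclear $C^*$-algebras}
\author{Claude}
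\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group $G$ act outerly and amenably on a unital, simple,
separable, nuclear, infinite dimensional $C^*$-algebra $A$, and let $J$ be
the ideal of Cuntz-null sequences. We prove that the $G$-invariant central
sequences in $J$ have $K$-theory $KK^G_*(A,J)$. Neither
$\mathcal Z$-stability nor the UCT is assumed. This describes the
$K$-groups of the central sequence algebra of every such $\mathcal Z$-stable
$A$ in terms of $KK$-theory and traces. For Kirchberg algebras we also prove
$K_*((A_\flat)^G)\cong KK^G_*(A,A)$, which solves a problem of Izumi and
Matui, and we show that neither outerness nor amenability can be dropped.
\end{abstract}

\section{Introduction}

Many questions about a group action on a $C^*$-algebra come down to finding
or deforming projections and unitaries that are approximately central and
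approximately invariant. The first obstructions lie in the $K$-theory of
the fixed point algebra of the central sequence algebra. For a unital
Kirchberg algebra $A$ without a group action, Izumi and Matui \cite{IM}
identified the $K$-groups of the continuous asymptotic centralizer $A_\flat$
with $KK_*(A,A)$. Assuming the UCT, they also identified those of the
central sequence algebra $A_\omega$ with $KK_*(A,A^\omega)$. Their proofs
use classification theorems for purely infinite algebras. At the end of
\cite[Section 3]{IM} they asked whether
$K_*((A_\flat)^G)\cong KK^G_*(A,A)$ holds for a reasonable class of actions.

In this paper we prove a formula that requires no pure infiniteness. Let $A$
be a unital, simple, separable, nuclear, infinite dimensional $C^*$-algebra,
with an outer amenable action of a countable group $G$. Let
$J\subset A^\omega$ be the ideal of sequences that become arbitrarily small
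in the sense of Cuntz comparison. Our main result (Theorem \ref{main}) is a
natural isomorphism
$$K_*((J\cap A')^G)\cong KK^G_*(A,J).$$
If $A$ is purely infinite, then $J=A^\omega$, and we obtain the second
formula of \cite{IM} equivariantly and without the UCT. If $A$ is finite and
$\mathcal Z$-stable, then $J$ is the trace-kernel ideal, and we obtain exact
sequences for the $K$-groups of the whole central sequence algebra
(Corollaries \ref{mono} and \ref{finite}). These measure how the purely
infinite formula fails in the presence of traces. The same method answers
the question of Izumi and Matui (Theorem \ref{flat}).

The proofs of the two theorems use no classification theorem. They combine
two known ideas. One is Paschke duality, in the equivariant form of Thomsen
\cite{T} and the asymptotic form of Dadarlat, Willett and Wu \cite{DWW}. Our
extension (\ref{ext}) and Lemma \ref{boundary} are equivariant variants of
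their constructions. The other is the use of excision and comparison to
produce intertwiners. This is due to Kirchberg in the purely infinite case,
and underlies property (SI) of Matui and Sato \cite{MS1,MS2}; see also
\cite{KR,Sz}. The group $KK(A,J)$ entered classification theory through the
work of Schafhauser \cite{S}; see also \cite{CGSTW}. The closest earlier
results in other directions are the description of relative commutants of
strongly self-absorbing algebras \cite{FHRT}, the classification of amenable
outer actions on Kirchberg algebras \cite{GS}, and the computation of
homotopy groups for compact group actions \cite{Kam}. For
Theorem \ref{flat}, another possible route would be to repeat the argument
of \cite{IM} with \cite{GS} in place of the Kirchberg--Phillips theorem.

Our results concern the obstruction groups, and we do not claim a new
classification of actions. We compute the $K$-theory of the quotient by
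$(J\cap A')^G$ only in the cases covered by the corollaries. In particular,
it remains unknown to us for general algebras that are not
$\mathcal Z$-stable.

Section 2 defines the map and states the main theorem and its consequences.
Section 3 contains the proof, and Section 4 treats $A_\flat$. Two standard
technical lemmas are proved in the Appendix.

\section{Construction of $\Psi$}

Let $\omega$ be a free ultrafilter on $\N$ or the cofinite filter. For a
$C^*$-algebra $C$, put
$$C^\omega=\ell^\infty(\N,C)/\{(x_n);\ \lim_{n\to\omega}\|x_n\|=0\},\qquad
C^\flat=C^b([0,1),C)/C_0([0,1),C),$$
and $C_\omega=C^\omega\cap C'$, $C_\flat=C^\flat\cap C'$. For the cofinite
filter we write $C^\infty$ and $C_\infty$. The symbol $\precsim$ denotes
Cuntz subequivalence. If $I$ is not separable, $KK^G_*(A,I)$ means the
inductive limit of $KK^G_*(A,C)$ over the separable invariant subalgebras
$C\subset I$.

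Throughout, $G$ is a countable discrete group. An action $\alpha$ on a
unital separable algebra $A$ is \emph{outer} if $\alpha_g$ is outer for all
$g\ne1$. It is \emph{amenable} if there are finitely supported $\zeta_n$ in
the unit ball of the Hilbert module $\ell^2(G,A)$ such that
\begin{equation}\label{amenable}
\|\langle\zeta_n,\zeta_n\rangle-1\|\to0,\quad
\|a\zeta_n-\zeta_na\|\to0,\quad \|g\zeta_n-\zeta_n\|\to0
\end{equation}
for all $a\in A$ and $g\in G$, where
$(g\zeta)(h)=\alpha_g(\zeta(g^{-1}h))$. This agrees with the usual notion
\cite{OS}. Every action of an amenable group is amenable.

It costs nothing to treat relative commutants, so we fix the following
setting.

\medskip
\noindent\textbf{Standing assumption.}
\emph{$B$ is a unital simple separable $C^*$-algebra with an action $\alpha$
of $G$, and $A\subset B$ is an invariant, simple, nuclear, infinite
dimensional $C^*$-subalgebra containing $1_B$, on which the action is outer
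and amenable.}
\medskip

The main case is $A=B$. For non-zero $b\in B_+$, put
$B_b=\{x\in B;\ x^*x\precsim b\}$. Following the notion of Cuntz-null
sequences in \cite{FLL}, define
$$J=\{(x_n)\in B^\omega;\ \lim_{n\to\omega}\dist(x_n,B_b)=0
\text{ for all non-zero } b\in B_+\},$$
$$N=(J\cap A')^G,\qquad \cM=B^\omega/J.$$
We call a $C^*$-subalgebra $C\subset J$ \emph{admissible} if it is
separable, $G$-invariant, and $AC\subset C$. Since $J$ is an invariant ideal
by the next lemma, every separable subset of $J$ lies in an admissible
subalgebra.

\begin{lemma}\label{J}
\begin{itemize}
\item[$(1)$] $J$ is a closed invariant ideal of $B^\omega$.
\item[$(2)$] If $B$ is purely infinite, then $J=B^\omega$. If
$T(B)\neq\emptyset$ and $B$ has strict comparison with respect to $T(B)$,
then
$$J=\{(x_n);\ \lim_{n\to\omega}\max_{\tau\in T(B)}\tau(x_n^*x_n)=0\}.$$
\item[$(3)$] For every separable $C\subset J$ there is a positive
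contraction $e\in N$ with $ec=ce=c$ for all $c\in C$.
\item[$(4)$] The sequence
$0\to N\to(B^\omega\cap A')^G\to(\cM\cap A')^G\to0$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Each $B_b$ is closed under adjoints and under multiplication by $B$, and
$\alpha_g(B_b)=B_{\alpha_g(b)}$. By Glimm's halving lemma there is a
non-zero $b'\in B_+$ with $b'\oplus b'\precsim b$, and then
$B_{b'}+B_{b'}\subset B_b$.

(2) In the purely infinite case $B_b=B$. In the other case, we have
$\tau(y^*y)\le\|y\|^2d_\tau(b)$ for $y\in B_b$, and $\sup_\tau d_\tau(b)$
can be made arbitrarily small by repeated halving. This gives one inclusion.
The other follows from strict comparison, because
$d_\tau((x^*x-\epsilon)_+)\le\tau(x^*x)/\epsilon$ and
$\inf_\tau d_\tau(b)>0$.

(3) We may assume that $C$ is admissible. It has an approximate unit that
asymptotically commutes with $A$ and is asymptotically invariant. This
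defines an element of $(J^\infty\cap A')^G$ acting as a unit on $C$. Now
apply Lemma \ref{reindex}.

(4) Let $y\in B^\omega$ lift an element of $(\cM\cap A')^G$. Choose $e$ as
in (3) for the elements $[y,a]$ and $\alpha_g(y)-y$. Then $y(1-e)$ is a lift
in $(B^\omega\cap A')^G$.
\end{proof}

\begin{definition}
For a separable $C^*$-subalgebra $D\subset N$, multiplication is an
equivariant homomorphism $A\otimes D\to J$, where $G$ acts trivially on $D$.
The compositions
$$K_*(D)=KK_*(\C,D)\to KK^G_*(A,A\otimes D)\to KK^G_*(A,J)$$
define a homomorphism $\Psi:K_*(N)\to KK^G_*(A,J)$. We use the same letter
when $J$ is replaced by another $G$-algebra on which $A$ acts equivariantly
by multipliers.
\end{definition}

Thus $\Psi$ sends the class of a projection $p$ to the class of
$a\mapsto pa$.

\begin{theorem}\label{main}
Under the standing assumption,
$$\Psi:K_*((J\cap A')^G)\to KK^G_*(A,J)$$
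is an isomorphism for $*=0,1$. Consequently there is an exact sequence
$$\begin{CD}
KK^G_0(A,J)@>>>K_0((B^\omega\cap A')^G)@>>>K_0((\cM\cap A')^G)\\
@AAA@.@VVV\\
K_1((\cM\cap A')^G)@<<<K_1((B^\omega\cap A')^G)@<<<KK^G_1(A,J).
\end{CD}$$
\end{theorem}

We record three consequences for $A=B$. The first is immediate from
Lemma \ref{J}(2).

\begin{cor}
For an outer amenable action on a unital Kirchberg algebra $A$, we have
$K_*((A_\omega)^G)\cong KK^G_*(A,A^\omega)$.
\end{cor}

In the next two statements $A$ is unital, simple, separable, nuclear, finite
and $\mathcal Z$-stable. It has strict comparison with respect to its
tracial states by \cite{R}, so $J$ is the trace-kernel ideal.

\begin{cor}\label{mono}
Assume that $A$ has a unique trace, $G$ is amenable, the action is strongly
outer, and $\omega$ is an ultrafilter. Then there is an exact sequence
$$0\to KK^G_0(A,J)\to K_0((A_\omega)^G)\to\R\to KK^G_1(A,J)
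\to K_1((A_\omega)^G)\to0.$$
\end{cor}

\begin{proof}
Here $\cM\cap A'$ is the von Neumann central sequence algebra of the
hyperfinite II$_1$ factor. Its fixed point algebra is a II$_1$ factor
\cite[Section 4.1]{MS2}, so it has $K_0=\R$ and $K_1=0$.
\end{proof}

For an arbitrary trace space, let $G$ be trivial and let $\omega$ be the
cofinite filter. Put $V=\Aff T(\cM)$, let $\iota:\Aff T(A)\to V$ be the
canonical map, and set
$$Z=\{L:\Aff T(A)\to V \text{ linear};\ -k\iota\le L\le k\iota
\text{ for some }k\in\N\}.$$

\begin{cor}\label{finite}
There is an exact sequence
$$0\to KK_0(A,J)\to K_0(A_\infty)\to Z\to KK_1(A,J)\to K_1(A_\infty)\to0.$$
If $A$ satisfies the UCT, there is also an exact sequence
$$\begin{CD}
K_0(A_\infty)@>>>KK_0(A,A^\infty)\oplus Z@>>>\Hom(K_0(A),V)\\
@AAA@.@VVV\\
\Hom(K_1(A),V)@<<<KK_1(A,A^\infty)@<<<K_1(A_\infty).
\end{CD}$$
If in addition $A$ has a unique trace, then
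$\Psi:K_*(A_\infty)\to KK_*(A,A^\infty)$ is an isomorphism in both degrees
if and only if $K_0(A)$ has rank one and $K_1(A)$ is a torsion group.
\end{cor}

\begin{proof}
We use two results of \cite{CETW}, applied to the algebras $M_k(A)$.
\begin{itemize}
\item For a separable nuclear algebra $D$, every continuous affine map
$T(M_k(\cM))\to T(D)$ is induced by a homomorphism $D\to M_k(\cM)$, which is
unique up to unitary equivalence.
\item In the relative commutant of a separable subalgebra of $M_k(\cM)$,
every unitary is an exponential.
\end{itemize}
The second gives $K_1(\cM\cap A')=K_1(\cM)=0$.

A projection $p\in M_k(\cM\cap A')$ defines $L_p\in Z$, with
$0\le L_p\le k\iota$, by
$L_p(\hat a)(\tau)=(\operatorname{Tr}\otimes\tau)(pa)$. Such projections
correspond to the unital homomorphisms $A\oplus A\to M_k(\cM)$ that restrict
to $a\mapsto1_k\otimes a$ on the diagonal. If $L_p=L_q$, uniqueness gives a
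unitary that commutes with $A$ and conjugates $p$ to $q$. If
$0\le L\le k\iota$, then
$$(f,f')\mapsto k^{-1}\big(Lf+(k\iota-L)f'\big)$$
is unital and positive, so it is induced by a homomorphism
$A\oplus A\to M_k(\cM)$. This homomorphism is unital because the traces of
$\cM$ form a faithful family. By uniqueness we can conjugate its restriction
to the diagonal to $a\mapsto1_k\otimes a$. Hence $K_0(\cM\cap A')\cong Z$,
and Theorem \ref{main} gives the first sequence. With $\C$ in place of $A$,
the same argument gives $K_0(\cM)=V$.

Since $A$ is nuclear, $KK_*(A,-)$ is exact for all extensions. The maps
$\Psi$ form a morphism from the $K$-theory sequence of Lemma \ref{J}(4) to
the $KK_*(A,-)$ sequence of $0\to J\to A^\infty\to\cM\to0$. It is an
isomorphism on the ideals, so a diagram chase gives the Mayer--Vietoris
sequence
$$K_*(A_\infty)\to KK_*(A,A^\infty)\oplus K_*(\cM\cap A')\to KK_*(A,\cM)
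\to K_{*+1}(A_\infty).$$
As $V$ is divisible, the UCT gives $KK_*(A,\cM)=\Hom(K_*(A),V)$. This is the
second sequence.

If $\tau$ is the only trace, then $Z=V$, and the map $Z\to\Hom(K_0(A),V)$ is
$v\mapsto\tau_*(\cdot)v$. The last assertion now follows from the five
lemma.
\end{proof}

Thus the purely infinite formula persists for UHF algebras and for
$\mathcal Z$, but the natural map fails to be an isomorphism for irrational
rotation algebras.

\section{Proof of Theorem \ref{main}}

Let $C$ be a separable $G$-algebra. An \emph{$(A,C)$-module} is a countably
generated $G$-Hilbert $C$-module $E$ with a unital equivariant homomorphism
$A\to\cL(E)$. Put
\begin{align*}
\cD(E)&=(\K(E)^\flat\cap A')^G,\\
\cP(E)&=((\cL(E)+\K(E)^\flat)\cap A')^G,\\
\cQ(E)&=((\cL(E)/\K(E))\cap A')^G,
\end{align*}
where the first two algebras are taken inside $\cL(E)^\flat$. There is an
extension
\begin{equation}\label{ext}
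0\to\cD(E)\to\cP(E)\to\cQ(E)\to0.
\end{equation}
Indeed, let $(e_t)$ be a continuous approximate unit of $\K(E)$ that
asymptotically commutes with $A$ and is asymptotically invariant. If
$F\in\cL(E)$ represents an element of $\cQ(E)$, then $F(1-e_t)$ is a lift in
$\cP(E)$. We write $\partial$ for the boundary maps of (\ref{ext}). They are
compatible with the inclusions $E\subset E\oplus E'$.

A unitary in $\cQ(E)$ gives an even Kasparov cycle $(E,F)$, and a projection
gives an odd one. The \emph{defects} of $F$ are the compact operators
$[F,a]$ and $g(F)-F$, together with $F^*F-1$ and $FF^*-1$ in the even case,
or $F-F^*$ and $F^2-F$ in the odd case. Since $M_n(\cQ(E))=\cQ(E^n)$, we
obtain
$$\kappa:K_{*+1}(\cQ(E))\to KK^G_*(A,C).$$
We choose signs so that, for $A=\C$ and trivial $G$, the identification
$KK_*(\C,C)=K_*(C)$ is the boundary map. The following is equivariant
Paschke duality in the form we need.

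\begin{lemma}\label{Paschke}
\begin{itemize}
\item[$(1)$] Every element of $KK^G_*(A,C)$ is the class of a unitary or a
projection in $\cQ(E)$ for some $E$.
\item[$(2)$] If $\kappa(x)=0$, then $x$ vanishes in
$K_{*+1}(\cQ(E\oplus E'))$ for some $E'$.
\end{itemize}
\end{lemma}

\begin{proof}
Compressing by the image of $1_A$, we may assume that all representations
are unital. For an even cycle on $E_0\oplus E_1$, adding
$(E_0\oplus E_1)\otimes\ell^2$ to both $E_0$ and $E_1$, with the identity
operator, makes the two modules isomorphic. This gives (1).

The equivalence relation defining $KK^G$ is generated by unitary
equivalence, operator homotopy and addition of degenerate cycles
(\cite[Section 5]{BS}; see also \cite{T}). So if $\kappa(x)=0$, then after
enlarging $E$ the class $x$ comes from $(\cL(E)\cap A')^G$. It then vanishes
in $(\cL(E\otimes\ell^2)\cap A')^G$ by the Eilenberg swindle.
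\end{proof}

\begin{lemma}\label{restrict}
Let $(E,F)$ be a cycle. Let $E_0\subset E$ be a closed submodule that is
invariant under $A$, $G$, $F$ and $F^*$, and assume that all defects of $F$
lie in $\K(E_0)\subset\K(E)$. Then $(E_0,F)$ and $(E,F)$ have the same
class.
\end{lemma}

\begin{proof}
The module $\{\xi\in C([0,1],E);\ \xi(0)\in E_0\}$, with the constant
operator $F$, is a homotopy between them.
\end{proof}

An \emph{approximate embedding} of an $(A,C)$-module $E$ is a bounded
sequence of right $C$-module maps $W_n$ on $E$ such that, in norm,
$$\langle W_n\xi,W_n\eta\rangle\to\langle\xi,\eta\rangle,\quad
aW_n\xi-W_na\xi\to0,\quad gW_n\xi-W_ng\xi\to0$$
for all $\xi,\eta\in E$, $a\in A$ and $g\in G$. The target may be another
$(A,C)$-module, or a $C^*$-algebra containing $C$ with inner product
$\langle x,y\rangle=x^*y$. By a diagonal argument, approximate embeddings
can be composed.

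The next lemma uses all of our hypotheses. It says that every equivariant
bimodule is approximately contained in $J$.

\begin{lemma}\label{absorb}
Suppose that either $I=J$ and $C\subset J$ is admissible, or $I=C=B$ and $B$
is purely infinite. Then every $(A,C)$-module $E$ approximately embeds in
$I$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $(b_n)$ be as in Lemma \ref{excise}, and let
$(H,\pi,\Omega)$ be the GNS representation of $\varphi$. We proceed in three
steps.

\emph{Step 1.} Give $\ell^2(G)\otimes E$ the diagonal action of $G$, and let
$A$ act on the second factor. By (\ref{amenable}), the maps
$\xi\mapsto\sum_h\delta_h\otimes\zeta_n(h)\xi$ approximately embed $E$ in
$\ell^2(G)\otimes E$.

\emph{Step 2.} Let $X=\ell^2(G)\otimes H\otimes C$, with
\begin{align*}
a(\delta_h\otimes v\otimes c)
&=\delta_h\otimes\pi(\alpha_{h^{-1}}(a))v\otimes c,\\
g(\delta_h\otimes v\otimes c)&=\delta_{gh}\otimes v\otimes\alpha_g(c).
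\end{align*}
The representation $\pi$ is faithful, and its range contains no non-zero
compact operator. As $A$ is nuclear, Kasparov's form of Voiculescu's theorem
\cite{Kas} gives isometries $V_n\in\cL(E,H\otimes C)$ with
$\|V_na-\pi(a)V_n\|\to0$ for all $a\in A$. The maps
$$\delta_h\otimes\xi\mapsto
\delta_h\otimes(1\otimes\alpha_h)V_n(h^{-1}\xi)$$
are equivariant isometric $C$-module maps, and they approximately embed
$\ell^2(G)\otimes E$ in $X$.

\emph{Step 3.} We first find contractions $s_n\in I$ such that $s_n^*s_n$
acts as a unit on $C$ and $\|b_ns_n-s_n\|\le1/n$. Put
$b=(b_n-(1-1/n))_+$, which is non-zero. If $I=B$ is purely infinite, take an
isometry in $\overline{bB}$. If $I=J$, take $e$ as in Lemma \ref{J}(3) and
represent it by a bounded sequence $(y_k)$ in $B_b$. There are
$z_k\in\overline{bB}$ with $\|z_k^*z_k-y_k^*y_k\|<1/k$. Then $s_n=(z_k)_k$
satisfies $s_n^*s_n=e^2$, so it lies in $J$, and it has the required
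properties. In either case Lemma \ref{excise} gives
\begin{equation}\label{s}
\|s_n^*a\alpha_g(s_n)-\delta_{g,1}\varphi(a)s_n^*s_n\|\to0,
\qquad a\in A,\ g\in G.
\end{equation}

Choose $a_k\in A$ such that the vectors $v_k=\pi(a_k)\Omega$ form an
orthonormal basis of $H$. Choose finite sets $G_m$ increasing to $G$, and
let $P_m$ be the projection of $X$ onto the coordinates $h\in G_m$,
$k\le m$. Define
$$R_{m,n}\Big(\sum_{h,k}\delta_h\otimes v_k\otimes c_{h,k}\Big)
=\sum_{h\in G_m,\,k\le m}\alpha_h(a_ks_n)c_{h,k}.$$
Fix $m$. By (\ref{s}), we have $\|R_{m,n}\|\le2$ for large $n$. Since
$\alpha_h(s_n^*s_n)$ acts as a unit on $C$, we also have
$$\lim_n\,(R_{m,n}\xi)^*a(R_{m,n}\eta)=\langle P_m\xi,aP_m\eta\rangle$$
for all $a\in A$ and $\xi,\eta\in X$. Expanding the square, we get
$$\lim_n\|aR_{m,n}\xi-R_{m,n}a\xi\|=\|aP_m\xi-P_ma\xi\|.$$
Moreover $\alpha_g(R_{m,n}\xi)=R_{m,n}g\xi$ whenever $\xi$ and $g\xi$ lie in
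$P_mX$. Since $P_m\to1$ strongly, a diagonal sequence $R_{m,n(m)}$
approximately embeds $X$ in $I$.
\end{proof}

\begin{lemma}\label{embed}
Let $C\subset J$ be admissible and let $E$ be an $(A,C)$-module. There is an
equivariant $A$-$C$-bimodule map $W:E\to J$ with
$(W\xi)^*W\eta=\langle\xi,\eta\rangle$. It induces an injective equivariant
$A$-bimodular homomorphism
$$\K(E)\to J,\qquad
\xi\langle\eta,\,\cdot\,\rangle\mapsto(W\xi)(W\eta)^*.$$
\end{lemma}

\begin{proof}
Lemma \ref{absorb} gives such a map into $J^\infty$. Apply
Lemma \ref{reindex} to the algebra generated by its range, $A$ and $C$. The
last assertion is a standard property of maps preserving inner products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The exact sequence follows from the isomorphism and Lemma \ref{J}(4).

\emph{Injectivity.} Suppose that $\Psi(y)=0$. There are an admissible $C$
and a subalgebra $D\subset C\cap N$ such that $y$ comes from $K_*(D)$ and
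its image already vanishes in $KK^G_*(A,C)$. Put
$E=\overline{DC}\otimes\ell^2$. The algebra $M(D\otimes\K)$ acts on $E$ by
invariant operators commuting with $A$. This gives a morphism from
$$0\to D\otimes\K\to M(D\otimes\K)\to M(D\otimes\K)/(D\otimes\K)\to0$$
to (\ref{ext}). The class $y$ is the boundary of a class of this quotient.
Its image $x\in K_{*+1}(\cQ(E))$ satisfies $\kappa(x)=\Psi(y)=0$, by the
definition of $\Psi$. By Lemma \ref{Paschke}(2), the image $\partial x$ of
$y$ vanishes in $K_*(\cD(E\oplus E'))$ for some $E'$.

Write $E\oplus E'=\overline{DC}\oplus E''$, separating the first coordinate.
Embed $\overline{DC}$ in $J$ by inclusion, and embed $E''$ by
Lemma \ref{embed}. We get an equivariant $A$-bimodular homomorphism
$\K(E\oplus E')\to M_2(J)$ that sends $d\otimes e_{11}$ to $d\oplus0$ for
$d\in D$. Evaluating paths at $t=1-1/m$, we obtain a homomorphism
$$\cD(E\oplus E')\to M_2((J^\infty\cap A')^G).$$
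Hence $y$ vanishes in the $K$-theory of $(J^\infty\cap A')^G$, and so in
that of a separable subalgebra containing $D$. Lemma \ref{reindex} maps this
subalgebra into $N$ and fixes $D$. Therefore $y=0$ in $K_*(N)$.

\emph{Surjectivity.} By Lemma \ref{Paschke}(1), a given class
$z\in KK^G_*(A,J)$ is represented by a cycle $(E,F)$ over an admissible
algebra $C_0$. Take $W$ as in Lemma \ref{embed}, and let $C\subset J$ be the
image of $\K(E)$. It is admissible, and we regard $F$ as an element of
$M(C)$. If $C_1$ is admissible and contains $C_0$ and $W(E)$, then
$$E\otimes_{C_0}C_1\cong\overline{W(E)C_1}=\overline{CC_1}
\cong C\otimes_CC_1,$$
compatibly with $A$, $G$ and $F$. So $z$ is also represented by the cycle
$(C,F)$ over $C$.

Let $e\in(C^\infty\cap A')^G$ be given by an asymptotically invariant
approximate unit of $C$ that asymptotically commutes with $A$. Choose a
separable invariant subalgebra $\tilde C\subset C^\infty$ that contains $C$
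and $e$ and is stable under multiplication by $A$, $F$ and $F^*$. The
defects of $F$ lie in $C$. By Lemma \ref{restrict}, applied to
$\overline{C\tilde C}\subset\tilde C$, the image of $[C,F]$ in
$KK^G_*(A,\tilde C)$ is therefore $[\tilde C,F]$.

Over $\tilde C$, the operator $F'=F(1-e)$ is a compact perturbation of $F$.
It commutes exactly with $A$ and is exactly invariant, because $e$ acts as a
unit on $C$. Put $D=(\tilde C\cap A')^G$. Then $F'$ is a multiplier of $D$,
and all its defects lie in $D$. So $(D,F')$ defines a class $y\in K_*(D)$,
and Lemma \ref{restrict} gives
$$\Psi(y)=[\overline{D\tilde C},F']=[\tilde C,F']=[\tilde C,F]$$
in $KK^G_*(A,\tilde C)$.

Finally, Lemma \ref{reindex} gives an equivariant $A$-bimodular homomorphism
$\rho:\tilde C\to J$ that is the identity on $C$. It maps $D$ into $N$, and
$\Psi(\rho_*y)=\rho_*[\tilde C,F]=z$.
\end{proof}

\section{The $K$-groups of the continuous asymptotic centralizers}

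For paths, the large coefficient algebra in Theorem \ref{main} can be
replaced by $B$ itself.

\begin{theorem}\label{flat}
Under the standing assumption, suppose that $B$ is purely infinite. Then the
boundary maps of $(\ref{ext})$ induce an isomorphism
$$KK^G_*(A,B)\cong K_*((B^\flat\cap A')^G),\qquad *=0,1.$$
In particular, $K_*((A_\flat)^G)\cong KK^G_*(A,A)$ for every outer amenable
action of a countable group on a unital Kirchberg algebra.
\end{theorem}

The first lemma holds for modules over any separable $G$-algebra $C$.

\begin{lemma}\label{boundary}
\begin{itemize}
\item[$(1)$] If $x\in K_{*+1}(\cQ(E))$ and $\partial x=0$, then
$\kappa(x)=0$.
\item[$(2)$] The image of $K_*(\cD(E))$ in $K_*(\cD(E\otimes\ell^2))$ is
contained in the range of $\partial$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By exactness and passage to matrices, it suffices to treat the image of
a unitary or a projection in $\cP(E)$. It is represented by a bounded
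continuous path $F_t$ of cycles whose defects tend to $0$ in norm as
$t\to1$. Choose $0=t_0<t_1<\cdots$ tending to $1$. The operators
$$\bigoplus_{n\ge0}F_{(1-r)t_n+rt_{n+1}},\qquad r\in[0,1],$$
depend strictly continuously on $r$. Their defects are compact and depend
norm continuously on $r$. So they form a homotopy of cycles from
$\bigoplus_{n\ge0}F_{t_n}$ to $\bigoplus_{n\ge1}F_{t_n}$, and $[E,F_0]=0$.

(2) Let $y\in K_*(D)$ with $D\subset\cD(E)$ separable. Choose a separable
algebra $\tilde D\subset C^b([0,1),\K(E))$ mapping onto $D$. Choose
$0=t_1<t_2<\cdots$ tending to $1$ such that the oscillation of each
$d\in\tilde D$ on $[t_m,t_{m+1}]$ tends to $0$.

Divide the standard basis of $\ell^2$ into consecutive blocks, the $m$-th of
length $m$. Let $\hat d\in\cL(E\otimes\ell^2)$ be the diagonal operator
equal to $d(t_m)$ on the $m$-th block, and let $S$ be the unilateral shift.
The operators $[\hat d,S]$, $[\hat d,a]$ and $g(\hat d)-\hat d$ are compact.
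So is $\hat d$ itself if $d$ vanishes at $1$.

Let $f_{t_m}$ be the scalar diagonal operator that is $0$ before the $m$-th
block, increases linearly across that block, and is $1$ after it. Define
$f_t$ for other $t$ by linear interpolation. The resulting element
$f\in\cL(E\otimes\ell^2)^\flat$ is invariant, commutes with $A$, $S$ and
each $\hat d$, and annihilates the constant compact operators. Hence
$$d\otimes z^k\otimes\chi\mapsto\hat d\,S^k\chi(f)$$
defines a homomorphism
$D\otimes C(\T)\otimes C_0(0,1]\to\cP(E\otimes\ell^2)$, where negative
powers of $S$ mean powers of $S^*$.

If $\chi(1)=0$ and $t\in[t_m,t_{m+1}]$, then $\chi(f_t)$ is supported in the
blocks $m$ and $m+1$. So the ideal $D\otimes C(\T)\otimes C_0(0,1)$ is
mapped into $\cD(E\otimes\ell^2)$ by
$$d\otimes w\mapsto(d(t)\otimes\theta(w)_t)_t,$$
where $\theta:C(\T)\otimes C_0(0,1)\to\K^\flat$ is given by
$\theta(z^k\otimes\chi)=S^k\chi(f)$.

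Let $\beta\in K_0(C(\T)\otimes C_0(0,1))$ be the boundary of $[\bar z]$ for
the cone extension. Both the cone extension and the Calkin extension map to
$$0\to\K^\flat\to\cL(\ell^2)+\K^\flat\to\cL(\ell^2)/\K\to0.$$
Computing the boundary of $[S^*]$ in these two ways gives
$\theta_*\beta=[e_{11}]$. Therefore the boundary of the image of
$y\times[\bar z]$ in $K_{*+1}(\cQ(E\otimes\ell^2))$ is, up to sign, the
image of $y$ under $d\mapsto d\otimes e_{11}$.
\end{proof}

\begin{lemma}\label{full}
Assume that $B$ is purely infinite. For every $(A,B)$-module $E'$, the
algebra $\cD(B)=(B^\flat\cap A')^G$ is a full corner of $\cD(B\oplus E')$.
\end{lemma}

\begin{proof}
Put $E=B\oplus E'$, and let $W_k:E\to B$ be an approximate embedding, as in
Lemma \ref{absorb}. Let $x\in\cD(E)$ be represented by a bounded continuous
path $x_t\in\K(E)$. Then $W_kx_t\in\K(E,B)$. As $k\to\infty$, the operators
$$(W_kx_t)^*W_kx_t-x_t^*x_t,\quad(aW_k-W_ka)x_t,\quad(g(W_k)-W_k)x_t$$
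tend to $0$ in norm, uniformly for $t$ in compact subsets of $[0,1)$.

Choose a locally finite partition of unity $(\lambda_n)$ on $[0,1)$, with
compact supports and with $\lambda_n\lambda_m=0$ for $|n-m|\ge2$. Put
$$v_i(t)=\sum_{n\equiv i\bmod 2}\lambda_n(t)^{1/2}W_{k(n)}x_t,
\qquad i=0,1.$$
For each $t$, each sum has at most one non-zero term. If $k(n)$ grows fast
enough, then $v_0$ and $v_1$ define invariant elements of $\K(E,B)^\flat$
commuting with $A$, and $v_0^*v_0+v_1^*v_1=x^*x$. Thus $x$ lies in the ideal
of $\cD(E)$ generated by the projection onto $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By Lemma \ref{full}, we may identify $K_*(\cD(B\oplus E))$ with
$K_*(\cD(B))$ for every $E$, compatibly with enlarging $E$. Given
$z\in KK^G_*(A,B)$, write $z=\kappa(x)$ with
$x\in K_{*+1}(\cQ(B\oplus E))$, and send $z$ to $\partial x$. This is a well
defined homomorphism by Lemma \ref{Paschke}. It is injective by
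Lemma \ref{boundary}(1), and surjective by Lemma \ref{boundary}(2) applied
to $E=B$.
\end{proof}

The proof also describes the inverse. It sends a projection $p$ to the class
of $\hat pS^*+1-\hat p$, the Kasparov cycle obtained by discretizing the
asymptotic morphism $a\mapsto p_tap_t$ considered in \cite{IM}.

\begin{example}
Neither hypothesis on the action can be omitted.

For the trivial action of $\Z/2$ on $A=\cO_\infty$, we have
$K_0((A_\flat)^G)=\Z$, whereas $KK^G_0(A,A)=\Z^2$.

Next let $G$ be a free group of rank two, acting on
$A=\bigotimes_G\cO_2\cong\cO_2$ by the Bernoulli shift, which is outer. The
group is torsion free with the Haagerup property, and $A$ is
$KK$-contractible. So $KK^G_*(A,A)=0$ by \cite{HK,MN}. Let $\psi$ be an
invariant product state, with cyclic vector $\Omega$. Since $G$ acts freely
on its non-empty finite subsets, its representation on $\Omega^\perp$ is a
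multiple of the regular representation. It has no almost invariant vectors.
Hence $\|x_t\Omega-\psi(x_t)\Omega\|\to0$ for every $x\in(A_\flat)^G$, and
$x\mapsto(\psi(x_t))_t$ is a unital homomorphism into the commutative
algebra $\C^\flat$. It follows that $[1]$ has infinite order in
$K_0((A_\flat)^G)$.
\end{example}

\section{Appendix}

The first lemma is the usual index selection argument, with attention to the
ideal $J$.

\begin{lemma}\label{reindex}
Let $Y\subset(B^\omega)^\infty$ be a separable invariant $C^*$-subalgebra
containing $A$. There is an equivariant homomorphism $\rho:Y\to B^\omega$
that is the identity on $Y\cap B^\omega$ and maps $Y\cap J^\infty$ into $J$.
\end{lemma}

\begin{proof}
Choose a countable dense invariant $\mathbb Q(i)$-$*$-subalgebra $Y_0$ of
$Y$ that meets $Y\cap B^\omega$ and $Y\cap J^\infty$ in dense subsets.
Represent each $x\in Y_0$ by elements $x^{(m)}=(x_{m,n})_n\in B^\omega$ with
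$\|x_{m,n}\|\le\|x\|$. Take $x_{m,n}$ independent of $m$ if $x\in B^\omega$,
and take $x^{(m)}\in J$ if $x\in J^\infty$. We shall put
$\rho(x)=(x_{m(n),n})_n$ for a suitable function $m(n)$.

Since $B$ is separable, countably many $b$ suffice in the definition of $J$.
So the requirements on $\rho$ are countably many conditions
$\lim_{n\to\omega}r_j(m(n),n)=0$. Here $r_j(m,n)$ is either the norm of the
error in an algebraic or equivariance relation, such as
$\|(xy)_{m,n}-x_{m,n}y_{m,n}\|$, or $\dist(x_{m,n},B_b)$ for some
$x\in Y_0\cap J^\infty$. In every case
$\epsilon_j(m)=\limsup_{n\to\omega}r_j(m,n)$ tends to $0$ as $m\to\infty$.

The decreasing sets
$$X_m=\{n\ge m;\ r_j(k,n)\le\epsilon_j(k)+1/k\text{ for all }j,k\le m\}$$
belong to $\omega$. Put $m(n)=\max\{m;\ n\in X_m\}$ for $n\in X_1$, and
$m(n)=1$ otherwise. Then all the conditions hold. The resulting map on $Y_0$
is contractive, so it extends to $Y$.
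\end{proof}

\begin{lemma}\label{excise}
There are a state $\varphi$ on $A$ and positive elements $b_n\in A$ of norm
one such that
$$\|b_na\alpha_g(b_n)-\delta_{g,1}\varphi(a)b_n^2\|\to0,
\qquad a\in A,\ g\in G.$$
\end{lemma}

\begin{proof}
Let $A_0\subset A$ be a non-zero hereditary subalgebra, and let $a\in A$,
$g\in G$ and $\epsilon>0$. There are a positive $b\in A_0$ of norm one and a
scalar $\lambda$, with $\lambda=0$ if $g\ne1$, such that
$$\|b(a-\lambda)\alpha_g(b)\|<\epsilon.$$
For $g\ne1$ this is Kishimoto's lemma on outer automorphisms of simple
algebras \cite{Kis}. For $g=1$ it follows by excising a pure state of $A_0$
\cite{AAP}. After a small perturbation by functional calculus, the
hereditary subalgebra $\{x\in A_0;\ bx=xb=x\}$ is non-zero, and we can
repeat the construction inside it.

Let $(a,g)$ run through a countable dense subset of $A\times G$, with each
pair occurring infinitely often, and let $\epsilon$ tend to $0$. We obtain
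$b_n$ with $b_nb_{n+1}=b_{n+1}$, so each estimate remains valid for all
later terms. By compactness there is a state $\varphi$ with $\varphi(b_n)=1$
for all $n$. At each step with $g=1$ we then have
$|\varphi(a)-\lambda|<\epsilon$, and the lemma follows.
\end{proof}

\end{document}
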